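\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{example}[dummy]{Example}
\newtheorem{remark}[dummy]{Remark}

\newcommand{\Aff}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\Proj}{\mathbb P}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\rk}{rk}

\title{On underlying varieties of simple algebraic groups over a non-closed field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

This paper is about the following question. Let $G$ be an absolutely almost simple algebraic group over a field $F$ of
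characteristic zero. Does the underlying $F$-variety of $G$ determine the group $G$? For example, can one recover a
central simple algebra $A$, up to passing to the opposite algebra, from the affine hypersurface $Nrd_A = 1$ regarded as an
abstract variety?

When $F$ is algebraically closed the answer is positive by a theorem of Popov \cite{Po}, who also shows that it is
negative for general semisimple groups. The analogous statement for simply connected compact Lie groups goes back to Scheerer \cite{Sche}.
These results rest on the topology of $G(\CC)$, which is the same for all twisted forms of $G$.
Over an arbitrary field the closest result we know is the theorem of Bachmann and Vishik \cite{BV} that a quadratic form $q$
is determined by the motive of the affine quadric $q=1$. It answers the question for groups of type $A_1$.

We give a positive answer, over every field of characteristic zero, for all groups of inner type $A_n$, of outer type $A_{2m}$,
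and of types $B_n$, $C_{2m+1}$ and $G_2$, as well as for the groups of type $F_4$ attached to reduced Albert algebras
(Theorem \ref{Main}). For the remaining groups we obtain necessary conditions, but we do not settle the question
(Remark \ref{Remaining}).

Our first invariant counts Tate summands in motives modulo a prime $p$. Such counts were used by Bachmann \cite{Ba},
Vishik \cite{Vi} and De Clercq and Qu\'eguiner-Mathieu \cite{DQ}. We attach in this way a polynomial to every variety, and
show that for a semisimple group over a $p$-special field its order of vanishing at $1$ is the split rank
(Theorem \ref{Rank}). For the groups coming from forms of odd rank, the ranks over all such fields determine the form up to a scalar.
In the case of quadratic forms this is a theorem of Izhboldin \cite{Iz1}, and we prove the version for multiples of a
Pfister form which is needed in the hermitian case (Proposition \ref{OddMultiples}).

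Ranks do not distinguish $SL_1(A)$ from $SL_1(B)$ when $[A]$ and $[B]$ generate the same subgroup of the Brauer group.
Here we use the higher Chern classes of Pushin \cite{Pu} together with Shinder's description \cite{Sh} of the motive of
$GL_1(A)$ over the Severi-Brauer variety. The classes of weight $3$ and $4$ determine $2[A]$ and $3[A]$ up to sign, and a
Steenrod operation shows that the two signs agree (Theorem \ref{TypeA}).

The following conventions are used throughout.

$\bullet$ All fields have characteristic zero. A field is {\it $p$-special} if the degrees of its finite extensions
are powers of $p$. For a field $E$ we write $E^{(p)}$ for the fixed field of a Sylow $p$-subgroup of its absolute Galois
group. This field is $p$-special, and it is a union of finite extensions of $E$ of degree prime to $p$.

$\bullet$ For algebraic groups $G$ and $H$ over $F$, the notation $G \approx H$ means that the underlying $F$-varieties are
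isomorphic, and $G \cong H$ means that the groups are isomorphic over $F$.

$\bullet$ $\rk_E G$ is the dimension of a maximal split torus of $G_E$. A reductive group is {\it anisotropic} if this
dimension is zero.

$\bullet$ $H^{a,b}(X)$ is motivic cohomology with integral coefficients, of degree $a$ and weight $b$.

$\bullet$ Quadratic forms are nondegenerate, $i_W$ is the Witt index, and $I^m$ is the $m$-th power of the fundamental ideal
of the Witt ring.

\section{Groups with isomorphic varieties}

In this section we reduce the question to simply connected groups of a fixed type. We write $\widetilde G$ for the simply
connected cover of a semisimple group $G$.

We use two results of \cite{Po} about groups over an algebraically closed field of characteristic zero. Suppose that
$G \approx H$. If $G$ is semisimple, then so is $H$. If in addition $G$ is simply connected, then $G \cong H$.

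\begin{lemma}
\label{Cover}
Let $G$ be an absolutely almost simple group over $F$, and let $H$ be an algebraic group with $G \approx H$.

1. $H$ is absolutely almost simple, has the same Dynkin diagram as $G$, and $\widetilde G \approx \widetilde H$.

2. If $G$ is not of type $D_{2m}$ and $\widetilde G \cong \widetilde H$, then $G \cong H$.
\end{lemma}

\begin{proof}
The group $H$ is semisimple by the result just quoted. Composing with a translation we get an isomorphism of varieties
$f: G \to H$ with $f(e) = e$. Over $\overline F$ the morphisms $\widetilde G \to G$ and $\widetilde H \to H$ are the
universal \'etale covers. Hence they have the same degree, and $f$ lifts uniquely to an isomorphism of varieties
$\widetilde G_{\overline F} \to \widetilde H_{\overline F}$ preserving the identity. Being unique, the lift is defined
over $F$. The groups $\widetilde G_{\overline F}$ and $\widetilde H_{\overline F}$ are isomorphic by the second result quoted,
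and the first claim follows.

Outside of type $D_{2m}$ the center of $\widetilde G(\overline F)$ is cyclic, so it has at most one subgroup of each order.
Therefore any isomorphism of groups $\widetilde G \to \widetilde H$ identifies the kernels of the two covers.
\end{proof}

\section{The Tate trace}

In this section $p$ is a prime and $E$ is a $p$-special field.

\begin{definition}
For a smooth projective variety $X$ over $E$ let $n_i(X)$ be the rank of the pairing
$$
CH_i(X)/p \times CH^i(X)/p \to \FF_p, \quad (a,b) \mapsto \deg(a \cdot b),
$$
and let $t(X) = \sum_i n_i(X) x^i \in \ZZ[x]$.
\end{definition}

The ranks are finite, because the pairing factors through the \'etale cohomology of $X_{\overline E}$. The number $n_i(X)$ is
the dimension of the numerical Chow group modulo $p$ considered in \cite{Vi}, and $t(X)$ records the Tate trace of \cite{DQ}.

\begin{lemma}
\label{Measure}
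The function $t$ extends to an additive map $K_0(Var_E) \to \ZZ[x]$ on the Grothendieck group of varieties. It has the
following properties.

1. $t(Z \times \Aff^1) = x \cdot t(Z)$.

2. If $Z(E) = \emptyset$, then $t(Z) = 0$.
\end{lemma}

\begin{proof}
In the category of Chow motives with coefficients in $\FF_p$ the pairing above is the composition
$$
Hom(\FF_p\{i\}, M(X)) \times Hom(M(X), \FF_p\{i\}) \to End(\FF_p\{i\}) = \FF_p,
$$
where $\FF_p\{i\}$ is the Tate motive. So $t$ is defined for all Chow motives, is additive in direct sums, and
satisfies $t(M\{1\}) = x \cdot t(M)$.

By Bittner's theorem \cite{Bi}, the group $K_0(Var_E)$ is generated by the classes of smooth projective varieties, subject to
$[\emptyset] = 0$ and to the relations $[X'] - [Y'] = [X] - [Y]$, where $X'$ is the blow up of $X$ in a smooth center $Y$ and
$Y'$ is the exceptional divisor. The blow up and projective bundle formulas for motives show that $t$ respects these
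relations. It is enough to check the first property for smooth projective $Z$, where it follows from
$t(Z \times \Proj^1) = (1+x)\, t(Z)$.

We prove the second property by induction on $\dim Z$. After stratifying we may assume that $Z$ is smooth, affine and
irreducible. Let $X$ be a smooth projective compactification of $Z$. Every zero-cycle on $X$ is rationally equivalent to one
supported on $Z$, by the moving lemma. As $E$ is $p$-special and $Z(E) = \emptyset$, the degrees of the closed points of $Z$
are divisible by $p$. Thus all zero-cycles on $X$ have degree divisible by $p$. This gives $t(X) = 0$ and $X(E) = \emptyset$.
By induction $t(X \setminus Z) = 0$, so that $t(Z) = 0$.
\end{proof}

\begin{lemma}
\label{Anisotropic}
Let $L$ be a connected anisotropic reductive group over $E$. Then $t(L)$ is a nonzero polynomial with nonnegative coefficients.
\end{lemma}

\begin{proof}
Let $X$ be a smooth projective compactification of $L$. The identity element has degree one, so $n_0(X) = 1$.
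By Lemma \ref{Measure} it suffices to show that $X \setminus L$ has no rational points, for then $t(L) = t(X)$.

The group $L$ stays anisotropic over $E((s))$. Indeed, it acquires no characters since $E$ is algebraically closed in $E((s))$,
and it acquires no proper parabolic subgroups since these are parametrized by projective varieties. By the theorem of
Bruhat, Tits and Rousseau \cite{Pr}, $L(E((s)))$ is bounded: the valuations of the values of each regular function on $L$
are bounded below.

Suppose that $z$ is a rational point of $X \setminus L$. Since $X$ is smooth, there is an arc $\gamma \in X(E[[s]])$ centered at
$z$ whose generic point lies in $L$. Then $\gamma \notin L(E[[s]])$, so some function in $E[L]$ has a pole on $\gamma$.
Its poles on the arcs $\gamma(s^m)$, $m \ge 1$, have unbounded order, which is a contradiction.
\end{proof}

\begin{theorem}
\label{Rank}
Let $G$ be a semisimple group over a $p$-special field $E$. The order of vanishing of $t(G)$ at $x=1$ is equal to $\rk_E G$.
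\end{theorem}

\begin{proof}
Let $S$ be a maximal split torus of $G$, of dimension $r$, and let $L$ be its centralizer. Let $P = LU$ be a minimal parabolic
subgroup with unipotent radical $U$, and let $W$ be the relative Weyl group. We use the relative Bruhat decomposition
(\cite{Bo}, \S 21). The double cosets $PwP$, $w \in W$, are disjoint locally closed subvarieties whose union contains $G(E)$, and
$PwP$ is isomorphic to $U_w \times L \times U$ for a unipotent group $U_w$.

The complement of the union has no rational points, so it does not contribute to $t(G)$. The varieties $U$ and $U_w$ are affine
spaces. The morphism $L \to L/S$ is a torsor under a split torus, hence is locally trivial in the Zariski topology.
Lemma \ref{Measure} now gives
$$
t(G) = (x-1)^r \cdot x^{\dim U} \cdot \Big( \sum_{w \in W} x^{\dim U_w} \Big) \cdot t(L/S).
$$
The group $L/S$ is anisotropic, so the last factor is positive at $x=1$ by Lemma \ref{Anisotropic}.
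\end{proof}

\begin{example}
Let $p=2$ and $G = SL_1(Q)$ for a quaternion algebra $Q$ over $E$. If $Q$ is split, then $t(G) = x^3 - x$. If $Q$ is a division
algebra, then $G$ is the complement of a surface without rational points in a three-dimensional quadric of Witt index one,
and $t(G) = x^3 + 1$.
\end{example}

\begin{corollary}
\label{SameRank}
Let $G$ and $H$ be semisimple groups over $F$ with $G \approx H$. Then $\rk_E G = \rk_E H$ for every prime $p$ and every
$p$-special field $E \supset F$.
\end{corollary}

\section{The case of $SL_1(A)$}

\subsection{The split case}

In this subsection and the next one $F$ is a subfield of $\CC$. For a smooth variety $Y$ over $F$, Betti realization gives
natural maps
$$
r: H^{a,b}(Y) \to H^a(Y(\CC), \ZZ)
$$
compatible with products.

We recall what we need about the higher Chern classes $c_k: K_1(Y) \to H^{2k-1,k}(Y)$ of \cite{Pu}. They are additive and
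commute with pull-backs. For a set of indices $I = \{i_1 < \dots < i_l\}$ put $c_I = c_{i_1} \cdots c_{i_l}$. This class has weight
$|I| = i_1 + \dots + i_l$ and degree $2|I| - l$. Let $\alpha_0 \in K_1(GL_n)$ be the class of the generic matrix.
By \cite{Sh}, Proposition 4.1, which builds on \cite{Pu} and on work of Biglari, the classes $c_I(\alpha_0)$ with
$I \subset \{1, \dots, n\}$ define an isomorphism from the motive of $GL_n$ to the corresponding sum of Tate motives.
In particular, they form a basis of $H^{*,*}(GL_n \times Y)$ over $H^{*,*}(Y)$, and their realizations form a basis of
$H^*(GL_n(\CC), \ZZ)$.

On the topological side, $H^*(GL_n(\CC), \ZZ)$ is the exterior algebra on the primitive classes
$$
x_{2k-1} = (k-1)! \, ch_{2k-1}(\alpha_0), \quad 1 \le k \le n,
$$
where $ch_{2k-1}$ is the component of degree $2k-1$ of the Chern character on topological $K^1$. The cohomology of $SL_n(\CC)$ is
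obtained by setting $x_1 = 0$.

\begin{lemma}
\label{Realization}
Let $\alpha \in K_1(Y)$ be the class of an automorphism of a vector bundle on a smooth quasiprojective variety $Y$. Then
$r(c_k(\alpha)) = \pm (k-1)! \, ch_{2k-1}(\alpha)$ modulo torsion.
\end{lemma}

\begin{proof}
Replacing $Y$ by a Jouanolou torsor and adding the identity automorphism of a complementary bundle, we may assume that $\alpha$
is pulled back from $GL_N$ with $N \ge k$. The class $r(c_k(\alpha_0))$ is primitive since $c_k$ is additive, so it is a multiple
of $x_{2k-1}$. It is a member of a $\ZZ$-basis, so the multiple is $\pm 1$.
\end{proof}

\begin{lemma}
\label{Signs}
Let $f$ be a homeomorphism of $SL_n(\CC)$ onto itself. For $2 \le k \le \min(n,4)$ we have
$f^* x_{2k-1} = \epsilon_k x_{2k-1}$ with $\epsilon_k = \pm 1$. If $n \ge 4$, then $\epsilon_2 = \epsilon_4$.
\end{lemma}

\begin{proof}
The first decomposable class is $x_3 x_5$, of degree $8$. Hence for these $k$ the group $H^{2k-1}(SL_n(\CC), \ZZ)$ is generated
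by $x_{2k-1}$, which proves the first claim.

Under the standard map $\Sigma \CC\Proj^{n-1} \to SU(n)$ the class $x_{2k-1}$ restricts, up to sign, to the suspension of $h^{k-1}$,
where $h$ is the hyperplane class. Let $P^1$ be the first Steenrod power modulo $3$. We have $P^1 h = h^3 \ne 0$ for $n \ge 4$,
and therefore $P^1 x_3 = \pm x_7$. Since $f^*$ commutes with $P^1$, the signs $\epsilon_2$ and $\epsilon_4$ are congruent modulo $3$.
\end{proof}

The next proposition is the analogue for the special linear group of \cite{Sh}, Proposition 4.2.

\begin{proposition}
\label{Relative}
Let $\EE$ be a vector bundle of rank $n$ on a smooth variety $X$. Let $\SL(\EE) \to X$ be the group scheme of its automorphisms of
determinant one, and let $\alpha_\EE \in K_1(\SL(\EE))$ be the tautological class. Then the classes $c_I(\alpha_\EE)$ with
$I \subset \{2, \dots, n\}$ form a basis of $H^{*,*}(\SL(\EE))$ over $H^{*,*}(X)$.
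\end{proposition}

\begin{proof}
The classes are defined globally, so the Mayer-Vietoris sequence reduces us to the case of a trivial bundle. Identify
$SL_n \times \mathbb G_m$ with $GL_n$ by $(g,u) \mapsto g \cdot diag(u, 1, \dots, 1)$. Then $\alpha_0$ is the sum of the
tautological classes of the two factors. The class $c_1(\alpha_0)$ vanishes on $SL_n$, being a unit which is trivial at the identity.
Since $SL_n \times X$ is a retract of $GL_n \times X$, the classes in the statement generate its cohomology.

For $k \ge 2$ we have $H^{2k-1,k}(\mathbb G_m) = 0$, so $c_k(\alpha_0)$ is pulled back from the factor $SL_n$. Thus a linear relation
on $SL_n \times X$ would give the same relation on $GL_n \times X$, where there are none.
\end{proof}

\subsection{Rational classes}

Let $A$ and $B$ be central simple algebras of degree $n \ge 3$ over $F$, and let
$$
X = SB(A) \times SB(B)
$$
be the product of their Severi-Brauer varieties. We fix isomorphisms of $A_\CC$ and $B_\CC$ with $M_n(\CC)$. They identify the
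complex points of both $SL_1(A)$ and $SL_1(B)$ with $SL_n(\CC)$, and $X_\CC$ with $\Proj^{n-1} \times \Proj^{n-1}$.
Let $h_A, h_B \in H^2(X(\CC), \ZZ)$ be the two hyperplane classes.

In the exact sequence $Pic(X) \to Pic(X_{\overline F}) \to Br(F)$ the hyperplane classes are sent to $[A]$ and $[B]$
(\cite{GS}, Theorem 5.4.10). Consequently
\begin{equation}
\label{Pic}
a h_A + b h_B \in r(CH^1(X)) \quad \Longrightarrow \quad a[A] + b[B] = 0.
\end{equation}

We call a class in $H^{2k-1}(SL_n(\CC) \times X(\CC), \ZZ)$ {\it $A$-rational} if it is the realization of an element of
$H^{2k-1,k}(SL_1(A) \times X)$, and similarly for $B$. In the formulas below, dots stand for K\"unneth components of degree
at least $4$ along $X$.

\begin{proposition}
\label{Rational}
Let $3 \le k \le n$.

1. There is an $A$-rational class of the form $x_{2k-1} + (k-1) h_A x_{2k-3} + \dots$

2. If $m x_{2k-1} + \ell x_{2k-3} + \dots$ is $A$-rational, where $m \in \ZZ$ and $\ell \in H^2(X(\CC), \ZZ)$, then
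$$
\ell - m(k-1) h_A \in r(CH^1(X)).
$$

The same statements hold for $B$.
\end{proposition}

\begin{proof}
Let $\EE$ be the pull-back to $X$ of the dual of the tautological bundle of ideals on $SB(A)$. We have
$A \otimes \OO_X = \mathcal End(\EE)$, and hence $SL_1(A) \times X = \SL(\EE)$. Over $\CC$ the bundle $\EE$ is
$\CC^n \otimes \OO(h_A)$, and $\alpha_\EE$ becomes $[\OO(h_A)] \cdot \alpha_0$ (\cite{Sh}, Proposition 2.14).
The cohomology of $SL_n(\CC) \times X(\CC)$ has no torsion, and the Chern character is multiplicative.
So by Lemma \ref{Realization} the realization of $c_j(\alpha_\EE)$ is, up to sign,
$$
\xi_j = \sum_{i=2}^{j} \binom{j-1}{i-1} h_A^{j-i} x_{2i-1}.
$$
The class $\xi_k$ is as required in the first claim.

By Proposition \ref{Relative}, an element of $H^{2k-1,k}(\SL(\EE))$ has the form $\sum_I a_I c_I(\alpha_\EE)$. If $I$ has $l$
elements, then
$$
a_I \in H^{2b+l-1,\,b}(X), \quad b = k - |I|.
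$$
For $l \ge 2$ this group is zero, as $X$ is smooth and the degree exceeds twice the weight. For $l = 0$ we have $r(a_I) = 0$,
as $X(\CC)$ has no cohomology in odd degrees. For $l=1$ the group is $CH^b(X)$. Therefore every $A$-rational class can be written as
$$
m \xi_k + \delta \xi_{k-1} + \dots = m x_{2k-1} + \big( m(k-1) h_A + \delta \big) x_{2k-3} + \dots
$$
with $m \in \ZZ$ and $\delta \in r(CH^1(X))$. This is the second claim.
\end{proof}

\begin{remark}
For algebras of prime degree, the coefficient $k-1$ in the formula for $\xi_k$ is also the one which governs the differential
computed in \cite{Sh}, Theorem 4.7.
\end{remark}

\subsection{The general case}

We return to an arbitrary field $F$ of characteristic zero.

\begin{theorem}
\label{TypeA}
Let $A$ and $B$ be central simple algebras over $F$. Then $SL_1(A) \approx SL_1(B)$ if and only if $B$ is isomorphic to $A$ or
to $A^{op}$.
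\end{theorem}

\begin{proof}
Inversion is an isomorphism of groups $SL_1(A) \to SL_1(A^{op})$, so the condition is sufficient. Conversely, let
$f: SL_1(A) \to SL_1(B)$ be an isomorphism of varieties. By comparing dimensions we see that $A$ and $B$ have the same degree $n$.
We have to show that $[B] = \pm [A]$, and we may assume that $n \ge 2$.

Let $n=2$. A field $E$ splits $A$ if and only if $E^{(2)}$ does, that is, if and only if $SL_1(A)$ has rank one over $E^{(2)}$.
By Corollary \ref{SameRank} the quaternion algebras $A$ and $B$ have the same splitting fields. They are isomorphic by Amitsur's
theorem, which says that the kernel of $Br(F) \to Br(F(SB(A)))$ is generated by $[A]$.

Let $n \ge 3$. The data $A$, $B$, $f$ are defined over a finitely generated field, so we may assume that $F \subset \CC$.
Then $f$ induces a homeomorphism of $SL_n(\CC)$, with signs $\epsilon_k$ as in Lemma \ref{Signs}. The map $(f \times id_X)^*$
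takes $B$-rational classes to $A$-rational classes, and it respects the K\"unneth decomposition.

Let $3 \le k \le \min(n,4)$. By Proposition \ref{Rational}, 1, applied to $B$, there is an $A$-rational class
$$
\epsilon_k x_{2k-1} + (k-1) \epsilon_{k-1} h_B x_{2k-3} + \dots
$$
Proposition \ref{Rational}, 2, and (\ref{Pic}) yield
$$
(k-1) \big( [B] - \epsilon_{k-1} \epsilon_k [A] \big) = 0.
$$

Put $\beta = [B] - \epsilon_2 \epsilon_3 [A]$. Taking $k=3$ we get $2\beta = 0$. If $n = 3$, then $3\beta = 0$ because both
algebras have degree $3$. If $n \ge 4$, then $3\beta = 0$ by the case $k=4$ and the equality $\epsilon_2 = \epsilon_4$.
In either case $\beta = 0$.
\end{proof}

\begin{corollary}
Each of the varieties $GL_1(A)$ and $PGL_1(A)$ determines $A$ up to isomorphism or anti-isomorphism.
\end{corollary}

\begin{proof}
For $PGL_1(A)$ we apply Lemma \ref{Cover}. The units on $GL_1(A)$ which are equal to $1$ at the identity are the powers of
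$Nrd$. Thus an isomorphism of varieties $GL_1(A) \to GL_1(B)$ preserving the identity pulls $Nrd$ back to $Nrd^{\pm 1}$, and it
maps $SL_1(A)$ onto $SL_1(B)$.
\end{proof}

\begin{example}
Let $D_3$ and $D_5$ be central division algebras of degrees $3$ and $5$. The groups $SL_1(D_3 \otimes D_5)$ and
$SL_1(D_3^{op} \otimes D_5)$ become isomorphic over every $p$-special field, for every $p$ (compare \cite{Ga}, \S 7). So no invariant
which is computed over such fields can separate them. Their varieties are nevertheless not isomorphic, by Theorem \ref{TypeA}.
\end{example}

\section{The case of forms of odd rank}

\subsection{Multiples of a Pfister form}

We use the following standard facts (\cite{Lam}, Chapter X, and \cite{Kn}).

$\bullet$ A form in $I^k$ of dimension less than $2^k$ is hyperbolic (the Arason-Pfister theorem).

$\bullet$ If an anisotropic Pfister form $\rho$ becomes isotropic over the function field of a form $\phi$, then $\phi$ is
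similar to a subform of $\rho$. In particular, Pfister forms of the same dimension with the same splitting fields are isometric.

$\bullet$ If $\pi$ is a Pfister form, then the anisotropic part of a form $\pi \otimes b$ is again of the form $\pi \otimes b_0$.

$\bullet$ For every non-hyperbolic form of even dimension there is a field extension over which its anisotropic part is similar
to a Pfister form.

For $\pi = \langle 1 \rangle$ the next proposition is Izhboldin's theorem \cite{Iz1}. As in that case, the proof comes down to
Pfister neighbors. See \cite{DQZ} for related results on involutions.

\begin{proposition}
\label{OddMultiples}
Let $\pi$ be an $m$-fold Pfister form over $F$, $m \ge 0$, and let $b$ and $b'$ be forms of the same odd dimension. Assume that
$$
i_W((\pi \otimes b)_E) = i_W((\pi \otimes b')_E)
$$
for all $2$-special fields $E \supset F$. Then $\pi \otimes b$ and $\pi \otimes b'$ are similar.
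\end{proposition}

\begin{proof}
By Springer's theorem on extensions of odd degree, the equality holds for all fields $E \supset F$. Since the dimension is odd,
we can scale $b'$ so that $b \perp -b' \in I^2$. Put $\phi = \pi \otimes b$ and $\phi' = \pi \otimes b'$. We claim that the form
$$
\psi = \phi \perp -\phi' \in I^{m+2}
$$
is hyperbolic.

Suppose it is not. Among the fields over which the anisotropic part of $\psi$ is similar to a Pfister form, choose a field $E$
for which $i_W(\phi_E)$ is maximal. From now on we work over $E$. Write the anisotropic part of $\psi$ as $c\rho$, where $\rho$
is a $k$-fold Pfister form. Then $k \ge m+2$, and $\pi$ is anisotropic. Let $\phi_0$ and $\phi_0'$ be the anisotropic parts of
$\phi$ and $\phi'$. They have the same dimension $d$.

We have $\phi_0 = \pi \otimes b_0$, and $\phi_0 \equiv \pi$ modulo $I^{m+1}$. As $\pi \notin I^{m+1}$, the dimension of $b_0$ is
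odd. So $d$ is not divisible by $2^{m+1}$, and in particular $d \ne 2^{k-1}$. On the other hand $2d \ge 2^k$, because $c\rho$ is
the anisotropic part of $\phi_0 \perp -\phi_0'$. Therefore
$$
d > 2^{k-1}.
$$

The common Witt index of $\phi$ and $\phi'$ increases over each of the function fields $E(\phi_0)$ and $E(\phi_0')$. By the choice of
$E$, the form $\rho$ is isotropic over both of them. Hence
$$
\phi_0 \perp \eta \simeq a\rho, \quad \phi_0' \perp \eta' \simeq a'\rho
$$
for some scalars $a$, $a'$ and some forms $\eta$, $\eta'$ of dimension $2^k - d < 2^{k-1}$. In the Witt ring we get
$$
\eta - \eta' = \langle a, -a', -c \rangle \otimes \rho.
$$
The right hand side lies in $I^k$, and the left hand side is represented by a form of dimension less than $2^k$. So both sides
vanish. But the right hand side is congruent to $\rho$ modulo $I^{k+1}$. Thus $\rho \in I^{k+1}$ is hyperbolic, a contradiction.
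\end{proof}

Let $D$ be a quadratic field extension or a quaternion division algebra over $F$, with its canonical involution and its norm form
$n_D$. A hermitian form $h$ over $D$ has a diagonalization $b$ with entries in $F$, and its trace form $v \mapsto h(v,v)$ is
$n_D \otimes b$. The Witt index of the trace form is $\dim_F D$ times that of $h$. By Jacobson's theorem (\cite{Scha}, Chapter 10, \S 1),
the trace form determines $h$ up to isometry.

\begin{corollary}
\label{Hermitian}
Let $h$ and $h'$ be hermitian forms of the same odd rank $n \ge 3$ over $D$. If $SU(h) \approx SU(h')$, then $h' \simeq ch$ for
some $c \in F^*$.
\end{corollary}

\begin{proof}
Let $E \supset F$ be $2$-special. If $D_E$ is split, then both trace forms are hyperbolic over $E$. Otherwise the Witt indices of
$h_E$ and $h'_E$ are the ranks of the two groups, which agree by Corollary \ref{SameRank}. Now apply
Proposition \ref{OddMultiples} with $\pi = n_D$, and Jacobson's theorem.
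\end{proof}

\subsection{Unitary groups}

A simply connected group of type $A_{n-1}$, $n \ge 3$, has the form $SU(B, \tau)$. Here $B$ is an Azumaya algebra of degree $n$
over a quadratic \'etale $F$-algebra $K$, and $\tau$ is a unitary involution (\cite{KMRT}, \S 26). The algebra $K$ is split exactly
when the group is of inner type, that is, of the form $SL_1(A)$.

\begin{lemma}
\label{Center}
If $SU(B,\tau) \approx SU(B',\tau')$, then the centers $K$ and $K'$ are isomorphic.
\end{lemma}

\begin{proof}
It is enough to show that $K$ and $K'$ split over the same fields. By symmetry and base change we may assume that the first group is
$SL_1(A)$, and we have to show that $K'$ is split. Let $E = F(SB(A))$. The first group is split over $E^{(2)}$, so the second is too,
by Corollary \ref{SameRank}. Then $K'$ splits over $E^{(2)}$, hence over $E$, and hence over $F$, which is algebraically closed in $E$.
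\end{proof}

\begin{proposition}
\label{Unitary}
Assume that $K$ is a field and that $n$ is odd. If $SU(B,\tau) \approx SU(B',\tau')$, then $SU(B,\tau) \cong SU(B',\tau')$.
\end{proposition}

\begin{proof}
We identify $K'$ with $K$ by Lemma \ref{Center}. Over $K$ the two groups become $SL_1(B)$ and $SL_1(B')$. By Theorem \ref{TypeA}, the
$K$-algebra $B$ is isomorphic to $B'$ or to its opposite. The involution $\tau'$ is a conjugate-linear isomorphism between
these two. So after changing the identification of the centers, if necessary, we may assume that $B' = B$.

Then $\tau' = Int(u) \circ \tau$ for a unit $u \in B$ with $\tau(u) = u$. We have $Nrd(u) \in F^*$. Replacing $u$ by
$Nrd(u) \cdot u$, whose reduced norm is $Nrd(u)^{n+1}$, we arrange that $Nrd(u)$ is a square in $F$.

Since $n$ is odd, $B \otimes_F F^{(2)}$ is split. Hence $B \otimes_F F'$ is split for a finite extension $F'/F$ of odd degree.
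Over $F'$ the two involutions are adjoint to hermitian forms of rank $n$ over $KF'$, and these forms are similar by
Corollary \ref{Hermitian}. This means that
$$
u = c \cdot g \tau(g), \quad c \in F'^*, \quad g \in (B \otimes_F F')^*.
$$
Taking reduced norms we see that $c^n$ is a norm from $KF'$. As $n$ is odd, so is $c$, and after rescaling $g$ we have $c=1$.

Thus the hermitian forms $\langle u \rangle$ and $\langle 1 \rangle$ over $(B,\tau)$ become isometric over an extension of odd
degree. By the theorem of Bayer-Fluckiger and Lenstra \cite{BL} they are isometric over $F$. So $u = g_0 \tau(g_0)$ with
$g_0 \in B^*$, and $Int(g_0)$ is an isomorphism from $(B,\tau)$ to $(B,\tau')$.
\end{proof}

\section{The main theorem}

\begin{theorem}
\label{Main}
Let $F$ be a field of characteristic zero, and let $G$ be an absolutely almost simple group over $F$ of one of the following types:

1. inner type $A_n$;

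2. outer type $A_n$ with $n$ even;

3. $B_n$;

4. $C_n$ with $n$ odd;

5. $G_2$;

6. $F_4$, where $G$ is the automorphism group of a reduced Albert algebra.

Then every algebraic group over $F$ whose underlying variety is isomorphic to that of $G$ is isomorphic to $G$.
\end{theorem}

\begin{proof}
Let $G \approx H$. By Lemma \ref{Cover} we may assume that $G$ and $H$ are simply connected, with the same Dynkin diagram. We use the
description of such groups in \cite{KMRT}, \S\S 25--26.

1. The group $H$ is of inner type. This is automatic for $n=1$, and it follows from Lemma \ref{Center} for $n \ge 2$. Now apply
Theorem \ref{TypeA}.

2. This is Proposition \ref{Unitary}.

3. We have $G = Spin(q)$ and $H = Spin(q')$ for forms of dimension $2n+1$. The ranks of these groups are the Witt indices of the forms.
By Corollary \ref{SameRank} and Proposition \ref{OddMultiples} with $\pi = \langle 1 \rangle$, the forms are similar.

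4. We may assume that $n \ge 3$. The groups are the symplectic groups of two algebras with involution of degree $2n$. The indices of these
algebras are powers of $2$, so the algebras are $M_n(Q)$ and $M_n(Q')$ for quaternion algebras $Q$ and $Q'$. A field $E$ splits $Q$ if and
only if $G$ has rank $n$ over $E^{(2)}$, and likewise for $Q'$. By Corollary \ref{SameRank} and Amitsur's theorem, $Q \cong Q'$.
If $Q$ is split, then both groups are split. Otherwise $G = SU(h)$ and $H = SU(h')$ for hermitian forms of rank $n$ over $Q$, and
Corollary \ref{Hermitian} applies.

5. The groups are the automorphism groups of two octonion algebras. Each group is split exactly over the fields where the corresponding norm form is
hyperbolic. By Corollary \ref{SameRank} and Springer's theorem, these $3$-fold Pfister forms have the same splitting fields. So they are
isometric, and the octonion algebras are isomorphic.

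6. Let $G = Aut(J)$ and $H = Aut(J')$. We recall the facts we need (\cite{KMRT}, \S 37 and \S 40, and \cite{DG}). An Albert algebra is
reduced if and only if its invariant $g_3 \in H^3(F, \ZZ/3)$ vanishes. Reduced algebras are classified by a $3$-fold Pfister form $f_3$ and a
$5$-fold Pfister form $f_5$. The automorphism group of a reduced algebra is split if and only if $f_3$ is hyperbolic, and it is isotropic if
and only if $f_5$ is hyperbolic.

The field $F^{(3)}$ has no quadratic extensions, so it splits $G$. By Corollary \ref{SameRank} it splits $H$ as well. Restriction to
$F^{(3)}$ is injective on cohomology modulo $3$, so $g_3(J') = 0$ and $J'$ is reduced. Corollary \ref{SameRank} with $p=2$ now shows that
$f_i(J)$ and $f_i(J')$ have the same splitting fields, for $i = 3$ and $i=5$. Hence $J \cong J'$.
\end{proof}

\begin{remark}
\label{Remaining}
We do not know the answer for outer type $A_n$ with $n$ odd, for $C_n$ with $n \ge 4$ even, for types $D_n$ and $E_n$, or for the
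remaining groups of type $F_4$. Corollary \ref{SameRank} applies to all of these. In outer type $A$, Lemma \ref{Center} and
Theorem \ref{TypeA} also recover the algebra $B$, so that only the involution is in question.

For quadratic forms of even dimension, Corollary \ref{SameRank} shows that $Spin(q) \approx Spin(q')$ forces $q$ and $q'$ to have the same Witt
index over every field extension. Izhboldin \cite{Iz2} constructed non-similar forms with this property, so a finer invariant is needed to
treat them.
\end{remark}

\end{document}
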